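# Sharp oracle inequalities for low-rank trace regression without design assumptions or logarithmic factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koltchinskii, Lounici and Tsybakov proved a sharp oracle inequality for low-rank trace regression when the design distribution is known and satisfies an isometry condition. For matrix completion, their remainder has order $(m_1+m_2)\operatorname{rank}(A)\log(m_1+m_2)/n$. We prove a sharp oracle inequality without the logarithm, for an arbitrary unknown design distribution, assuming only that $\mathbb E[Y^2\mid X]$ is bounded. A single estimator has optimal dependence on the rank, the confidence level and the number of adversarial outliers. We also treat arbitrary fixed designs, remove the logarithm for the original convex estimator on bounded classes at every sample size, and determine the minimax risk of matrix completion up to absolute constants.

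## 1. Setting and previous results

Let $(X_i,Y_i)_{i\le n}$ be i.i.d. copies of $(X,Y)\in\mathbb R^{m_1\times m_2}\times\mathbb R$. Let $\Pi$ be the law of $X$, and put
$$d=m_1+m_2,\qquad r_A=\operatorname{rank}A,\qquad f_A(x)=\langle A,x\rangle,\qquad g(x)=\mathbb E[Y\mid X=x].$$
We write $\|\cdot\|_\Pi$ for the $L_2(\Pi)$ norm and set $\|A\|_\Pi=\|f_A\|_\Pi$. The Frobenius, nuclear and operator norms are $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_{\rm op}$. The letter $C$ denotes absolute constants.

In *matrix completion*, $X$ takes values among the matrix units $E_{jk}$, so $g=f_{A_0}$ for some matrix $A_0$. Let $\mathcal A(r,a)$ be the set of matrices of rank at most $r$ with entries in $[-a,a]$. For $\kappa\ge1$, let $\mathcal P_\kappa$ be the set of sampling laws that give every entry probability at least $1/(\kappa m_1m_2)$. Thus $\mathcal P_1$ contains only the uniform law.

Koltchinskii, Lounici and Tsybakov [KLT] assume that $\Pi$ is known and $g=f_{A_0}$. For a convex set $\mathbb A$ they study
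$$\hat A^\lambda=\arg\min_{A\in\mathbb A}\Big\{\|A\|_\Pi^2-\frac2n\sum_iY_i\langle X_i,A\rangle+\lambda\|A\|_*\Big\}.\tag{1}$$
Let $\mathbf M=n^{-1}\sum_i(Y_iX_i-\mathbb E\,Y_iX_i)$. Their Theorem 1 assumes that $\lambda\ge2\|\mathbf M\|_{\rm op}$ and that $\|A\|_F\le\mu\|A\|_\Pi$ on $\mathbb A-\mathbb A$. It gives
$$\|\hat A^\lambda-A_0\|_\Pi^2\le\inf_{A\in\mathbb A}\Big\{\|A-A_0\|_\Pi^2+\Big(\tfrac{1+\sqrt2}2\Big)^2\mu^2\lambda^2r_A\Big\}.\tag{2}$$
For uniform matrix completion with sub-exponential noise of level $\sigma$, the remainder has order $(\sigma\vee a)^2d\,r_A\log d/n$. Their minimax lower bound on $\mathcal A(r,a)$ has order $(\sigma\wedge a)^2dr/n$.

The best later results that we know are the following.

* **Removing the logarithm.** Klopp [K15] did this for Bernoulli sampling with bounded noise. In the present model, Liu and Weng [LW], improving [K14], bound the normalized squared Frobenius error by a multiple of $\kappa^2(\sigma\vee a)^2dr/n$ with probability $1-O(1/d)$. They assume exact low rank, $\Pi\in\mathcal P_\kappa$, upper bounds on the sampling marginals, and $n\gtrsim(m_1\wedge m_2)\log^4d$. With only finite variance, they also need either symmetric noise, or uniform sampling and aspect ratio at least $\log^4d$.
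* **Arbitrary sampling laws.** Mai and Alquier [MA] and Mai [M] prove oracle inequalities for matrix completion with light-tailed noise. These have a logarithmic factor and a leading constant larger than one.
* **Arbitrary fixed designs.** Law, Ritov, Zhang and Zhu [LRZZ] prove a nearly optimal in-sample bound for rank-constrained least squares, with logarithmic losses.
* **Arbitrary random designs.** For ordinary regression in $\mathbb R^p$ with $\mathbb E[Y^2\mid X]\le v^2$, Mourtada, Vaškevičius and Zhivotovskiy [MVZ] obtain excess risk $Cv^2(p\log(n/p)+t)/n$ with probability $1-e^{-t}$. Their estimator depends on $t$. They also show that the known estimators with expected excess risk $O(v^2p/n)$ can fail with constant probability. Their predictor is the finite-variance building block of the recent work [TLSJ].

## 2. Results

The main theorem allows contamination: after seeing the sample, an adversary may replace up to $n_0$ pairs $(X_i,Y_i)$ by arbitrary pairs.

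**Theorem A.** *For every $v>0$ there is an estimator $\hat f$, depending only on $v$ and the observed data, with the following property. Let the law of $(X,Y)$ be arbitrary subject to $\mathbb E[Y^2\mid X]\le v^2$ almost surely. Then for every $n\ge1$, $n_0\ge0$ and $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|\hat f-g\|_\Pi^2\le\inf_{A\in\mathbb R^{m_1\times m_2}}\Big\{\|f_A-g\|_\Pi^2+Cv^2\,\frac{d\,r_A+t+n_0}{n}\Big\}.\tag{3}$$

Nothing is assumed or known about $\Pi$, and $g$ need not be linear. The leading constant is one, so (3) is also an excess prediction risk bound. Each of the three terms $d\,r_A$, $t$ and $n_0$ is necessary (Section 7).

Even the case $m_2=1$ appears to be new. It removes the factor $\log(n/p)$ from the main theorem of [MVZ], as well as the dependence of the estimator on $t$.

The function $\hat f$ is nonlinear, which is unavoidable in this generality [MVZ]. In the setting of [KLT], where $\Pi$ is known and $g$ is linear, projecting $\hat f$ onto the linear functions in $L_2(\Pi)$ gives a matrix satisfying (3). In matrix completion no projection is needed: set $\hat A_{jk}=\hat f(E_{jk})$.

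**Corollary.** *Consider matrix completion under any unknown sampling law, with $\max_{j,k}|(A_0)_{jk}|\le a$ and $\operatorname{Var}(Y\mid X)\le\sigma^2$. Take $v^2=\sigma^2+a^2$. For $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|\hat A-A_0\|_\Pi^2\le\inf_A\Big\{\|A-A_0\|_\Pi^2+C(\sigma^2+a^2)\frac{d\,r_A+t+n_0}n\Big\}.$$
*In particular, if $\Pi\in\mathcal P_\kappa$ and $A_0\in\mathcal A(r,a)$, then*
$$\frac{\|\hat A-A_0\|_F^2}{m_1m_2}\le C\kappa(\sigma^2+a^2)\frac{dr+t+n_0}{n}.\tag{4}$$

Compared with [LW], the factor $\kappa^2$ becomes $\kappa$. The conditions on the marginals, sample size, symmetry and aspect ratio all disappear.

For a fixed design, write $\langle u,w\rangle_n=n^{-1}\sum_iu_iw_i$ and identify $f_A$ with the vector $(f_A(X_i))_{i\le n}$.

**Theorem B.** *Let $X_1,\dots,X_n$ be arbitrary fixed matrices. Let $Y_i=g_i+\xi_i$, where the $\xi_i$ are independent and $\mathbb Ee^{s\xi_i}\le e^{s^2\sigma^2/2}$ for all real $s$, with $\sigma>0$. There is a matrix estimator $\hat A$, depending only on $\sigma$ and the data, such that for every $t\ge1$, with probability at least $1-e^{-t}$,*
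$$\|f_{\hat A}-g\|_n^2\le\inf_A\Big\{\|f_A-g\|_n^2+C\sigma^2\frac{d\,r_A+t}n\Big\}.$$

We do not claim that the estimators in Theorems A and B are computable in polynomial time. The next result concerns the convex program (1) itself.

**Theorem C.** *Suppose $g=f_{A_0}$ and $\mathbb E[e^{|Y|/v}\mid X]\le e$. Let $\mathbb A$ be nonempty, closed and convex, with $|f_A(X)|\le a$ almost surely for each $A\in\mathbb A$. Suppose that $\|A\|_F\le\mu\|A\|_\Pi$ on $\mathbb A-\mathbb A$, and that $\|A\|_\Pi\le\nu\|A\|_F$ for all matrices of rank one. If $\lambda\ge104\,v\nu\sqrt{d/n}$, then with probability at least $1-2e^{-d}$,*
$$\|\hat A^\lambda-A_0\|_\Pi^2\le\inf_{A\in\mathbb A}\Big\{\|A-A_0\|_\Pi^2+\min\big(2\lambda\|A\|_*,\ \mu^2\lambda^2r_A\big)\Big\}+\frac{Cavd}n.$$

For uniform matrix completion, take $\mathbb A=[-a,a]^{m_1\times m_2}$ and $\mu=1/\nu=\sqrt{m_1m_2}$. If $A_0\in\mathbb A$ and the noise satisfies $\mathbb E[e^{|\xi|/\sigma}\mid X]\le e$, then $v=\sigma+a$ is admissible by convexity. With the smallest permitted $\lambda$, the remainder is at most $C(\sigma+a)^2d(r_A+1)/n$. This holds for every $n$, even when each row contains only a bounded number of observations on average.

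Finally, we close the gap between $\sigma\wedge a$ and $\sigma\vee a$.

**Theorem D.** *Consider matrix completion with independent $N(0,\sigma^2)$ noise, where $\sigma\ge0$. Let $m_1m_2\ge2$, $1\le r\le m_1\wedge m_2$ and $a>0$. If $n\le\kappa m_1m_2$ or $\sigma\ge a$, then, up to absolute constants,*
$$\inf_{\hat A}\ \sup_{\Pi\in\mathcal P_\kappa,\ A_0\in\mathcal A(r,a)}\frac{\mathbb E\|\hat A-A_0\|_F^2}{m_1m_2}\asymp\min\Big\{a^2,\ \kappa(\sigma^2+a^2)\frac{dr}n\Big\}.$$

The main new tool is Proposition 4, a deviation inequality with no logarithm and no distributional assumption. Its key step is a random colouring argument (Lemma 3). This discards $s$ exceptional observations at an entropy cost $O(s)$, in place of the usual $s\log(n/s)$.

## 3. A distribution-free deviation inequality

In this section $Z_1,\dots,Z_n$ are i.i.d. with law $P$ and empirical measure $P_n$, and $k\ge1$. An empty supremum is zero. The conclusions are continuous in the parameter $\theta\in\mathbb R^k$, so the proofs may be restricted to rational $\theta$. This settles measurability.

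We use four standard facts.

**(W)** If $N\ge k$, then $N$ polynomials of degree at most $\delta$ on $\mathbb R^k$ realize at most $(8e\delta N/k)^k$ sign vectors in $\{-1,0,1\}^N$. This is Warren's theorem; see [GJ, Corollary 2.1].

**(VC)** Suppose a countable class of sets cuts at most $S$ subsets out of any $K$ points. For $K$ i.i.d. points, the probability that some set has empirical frequency more than $\varepsilon$ away from its probability is at most $8Se^{-K\varepsilon^2/32}$ [DGL, Theorem 12.5].

**(D)** Let $\eta$ have independent coordinates with $\mathbb Ee^{s\eta_i}\le e^{s^2/2}$ for all real $s$. Let $T$ be a subset of the Euclidean unit ball containing $0$, with covering numbers $N(T,\varepsilon)$. With probability at least $1-2e^{-t}$,
$$\sup_{w\in T}|\langle\eta,w\rangle|\le C\Big(\int_0^1\sqrt{\log N(T,\varepsilon)}\,d\varepsilon+\sqrt t\Big).$$
This is Dudley's inequality [V, Theorem 8.1.6].

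**(T)** For a countable class of functions with $|h|\le1$ and $nPh^2\le K$, put $V=\sup_hn|(P_n-P)h|$. Then $V\le C(\mathbb EV+K)$ with probability at least $1-e^{-K}$. This is a case of Talagrand's inequality [B].

**Lemma 1.** *Let $F:\mathbb R^k\to\mathbb R^N$ be a polynomial map of degree at most two. Let $H:\mathbb R^N\to\mathbb R^n$ be 1-Lipschitz with $H(0)=0$, and let $\eta$ be as in (D). For $\varrho>0$, with probability at least $1-2e^{-t}$,*
$$\sup_{\theta:\,|F(\theta)|\le\varrho}|\langle\eta,H(F(\theta))\rangle|\le C\varrho\sqrt{k+t}.$$

*Proof.* By scaling, take $\varrho=1$. We adapt Dudley's random extraction argument for VC classes. Let $w_1,\dots,w_S$ be points of $F(\mathbb R^k)$ in the unit ball, at mutual distances at least $\varepsilon\in(0,1]$. For two such points, the angle $\alpha$ between $(w,1)$ and $(w',1)$ satisfies
$$\sin^2\alpha=\frac{|w-w'|^2+|w|^2|w'|^2-\langle w,w'\rangle^2}{(1+|w|^2)(1+|w'|^2)}\ge\frac{\varepsilon^2}4.$$
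A standard Gaussian linear functional on $\mathbb R^{N+1}$ therefore gives these two vectors different signs with probability $\alpha/\pi\ge\varepsilon/(2\pi)$.

By a union bound, some collection of $J=k+\lceil4\pi\varepsilon^{-1}\log S\rceil$ functionals gives all $S$ points distinct sign vectors. Each functional, evaluated at $(F(\theta),1)$, is a quadratic polynomial in $\theta$. Hence (W) gives $S\le(16eJ/k)^k$. With $x=S^{1/k}$, this implies
$$x\le16e\,(2+4\pi\varepsilon^{-1}\log x)\le C\sqrt x/\varepsilon.$$
Thus $S\le(C/\varepsilon)^{2k}$, independently of $N$. The map $H$ does not increase covering numbers, so (D) completes the proof. ∎

The next proof applies Warren's theorem to block sums, an idea used by Depersin [De].

**Lemma 2.** *Let $q_\theta(z)\ge0$ be a polynomial of degree at most four in $\theta\in\mathbb R^k$, with coefficients measurable in $z$. For $t\ge0$, with probability at least $1-e^{-t}$, every $\theta$ satisfies*
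$$P(q_\theta\wedge1)\le C\Big[P_n(q_\theta\wedge1)+\frac{k+t}n\Big],\qquad P_n(q_\theta\wedge1)\le C\Big[P(q_\theta\wedge1)+\frac{k+t}n\Big].$$

*Proof.* Put $\alpha_\theta=nP(q_\theta\wedge1)$ and $\hat\alpha_\theta=nP_n(q_\theta\wedge1)$. Fix an integer $K$ with $Ck\le K\le n$. Form $K$ consecutive blocks of size $b=\lfloor n/K\rfloor$, so that $1/(2K)\le b/n\le1/K$.

Call a block *heavy* if its sum of $q_\theta(Z_i)$ is at least one. Equivalently, its sum of $q_\theta(Z_i)\wedge1$ is at least one. Let $\pi_\theta$ be the probability that a block is heavy. Let $\mathcal E$ be the event that, for some $\theta$, the fraction of heavy blocks differs from $\pi_\theta$ by more than $1/2$. Heaviness is determined by the sign of one quartic polynomial, whatever the block size. So (W) and (VC) give, for $C$ large enough,
$$\mathbb P(\mathcal E)\le8(32eK/k)^ke^{-K/128}\le e^{-K/256}.$$

A sum $W$ of $[0,1]$-valued variables, drawn independently or without replacement, has $\operatorname{Var}W\le\mathbb EW$. The inequalities of Markov and Chebyshev give
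$$\mathbb EW\le\tfrac18\ \Rightarrow\ \mathbb P(W\ge1)\le\tfrac18,\qquad\mathbb EW\ge20\ \Rightarrow\ \mathbb P(W<1)\le\tfrac1{16}.\tag{5}$$
Consider two bad events.

(i) *Some $\theta$ has $\alpha_\theta\ge40K$ and $\hat\alpha_\theta\le K/8$.* Then $\pi_\theta\ge15/16$ by (5), while at most $K/8$ blocks are heavy. So $\mathcal E$ occurs.

(ii) *Some $\theta$ has $\hat\alpha_\theta\ge40K$ and $\alpha_\theta\le K/8$.* Given such a sample, fix such a $\theta$. Then $\pi_\theta\le1/8$. Permute the sample uniformly at random. By (5), the expected fraction of non-heavy blocks is at most $1/16$. With conditional probability at least $1/2$, at least $7/8$ of the blocks are therefore heavy, and $\mathcal E$ occurs for the permuted sample. The permuted sample has the original law, so event (ii) has probability at most $2\mathbb P(\mathcal E)$.

Neither event is possible for $K>n$. Sum these bounds over $K\ge K_0=\lceil C(k+t)\rceil$. With probability at least $1-e^{-t}$, neither event occurs for any such $K$. Taking $K=\max(K_0,\lceil8\hat\alpha_\theta\rceil)$ gives $\alpha_\theta<40K$, which is the first inequality. The second follows symmetrically. ∎

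**Lemma 3.** *For $i\le n$, let $F_i:\mathbb R^k\to\mathbb R^2$ be polynomial of degree at most two, and let $h_i:\mathbb R^2\to[-1,1]$ be 1-Lipschitz with $h_i(0)=0$. For an integer $s\ge k$, put*
$$\Theta=\Big\{\theta:\sum_i\big(|F_i(\theta)|^2\wedge1\big)\le s\Big\}.$$
*If the $\epsilon_i$ are independent random signs, then*
$$\mathbb E\sup_{\theta\in\Theta}\Big|\sum_i\epsilon_ih_i(F_i(\theta))\Big|\le Cs.$$

*Proof.* For $\theta\in\Theta$, let $S_\theta=\{i:|F_i(\theta)|>1\}$. Since $|S_\theta|\le s$, these indices contribute at most $s$.

Colour the indices independently and uniformly with $2s$ colours, independently of the signs. Let $J_\theta$ be the union of the colour classes that do not meet $S_\theta$. Every $i\notin S_\theta$ lies in $J_\theta$ with the same probability
$$\beta_\theta=\Big(1-\frac1{2s}\Big)^{|S_\theta|}\ge\frac12.$$
Consequently
$$\sum_{i\notin S_\theta}\epsilon_ih_i(F_i(\theta))=\beta_\theta^{-1}\,\mathbb E_{\rm col}\sum_{i\in J_\theta}\epsilon_ih_i(F_i(\theta)).\tag{6}$$
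Also $\sum_{i\in J_\theta}|F_i(\theta)|^2\le s$. For $J\subset\{1,\dots,n\}$, define
$$V_J=\sup\Big\{\Big|\sum_{i\in J}\epsilon_ih_i(F_i(\theta))\Big|:\ \sum_{i\in J}|F_i(\theta)|^2\le s\Big\}.$$
Uniformly over $\Theta$, the absolute value of (6) is at most $2\,\mathbb E_{\rm col}\max_JV_J$, where $J$ ranges over unions of colour classes.

For a fixed colouring there are at most $4^s$ such unions. Lemma 1 and a union bound give $\max_JV_J\le C\sqrt{s(k+2s+t)}$ with probability at least $1-2e^{-t}$. Hence $\mathbb E_\epsilon\max_JV_J\le Cs$. Averaging over the colouring finishes the proof. ∎

**Proposition 4.** *Let $F_\theta(z)\in\mathbb R^2$ be polynomial of degree at most two in $\theta\in\mathbb R^k$. Let $h(z,\cdot):\mathbb R^2\to[-1,1]$ be 1-Lipschitz with $h(z,0)=0$. Assume both are measurable in $z$, and put $h_\theta(z)=h(z,F_\theta(z))$. For $t\ge0$, with probability at least $1-e^{-t}$, every $\theta$ satisfies*
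$$|(P_n-P)h_\theta|\le C\Big[P\big(|F_\theta|^2\wedge1\big)+\frac{k+t}n\Big].$$

*Proof.* For an integer $K\ge k$, define
$$\Theta_K=\{\theta:nP(|F_\theta|^2\wedge1)\le K\},\qquad V_K=\sup_{\Theta_K}n|(P_n-P)h_\theta|,$$
and let $s=k+\lceil\sup_{\Theta_K}nP_n(|F_\theta|^2\wedge1)\rceil$. Integrating the tail bound of Lemma 2 gives $\mathbb Es\le CK$. Symmetrization and Lemma 3, applied conditionally on the sample, then give $\mathbb EV_K\le CK$.

Since $h_\theta^2\le|F_\theta|^2\wedge1$, fact (T) gives $V_K\le CK$ with probability at least $1-e^{-K}$. The failure probabilities over all integers $K\ge k+t$ sum to at most $e^{-t}$. For each $\theta$, use the least such $K$ with $\theta\in\Theta_K$. ∎

## 4. Proof of Theorem A

By scaling, take $v=1$, so that $|g|\le1$. Let $C_0\ge1$ be a constant valid in both Lemma 2 and Proposition 4. Put $C_1=37C_0^2$ and $L=24C_1$.

### The estimator

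The construction combines clipping, as in [MVZ], truncated pairwise comparisons, as in [AC, BBS], and the first-order condition of Q-aggregation [DRZ]. We add a bounded penalty on the part of each linear function that clipping removes.

Let $\bar f_A$ be $f_A$ clipped to $[-1,1]$, and let $\psi$ denote clipping to $[-2,2]$. Put
$$e_A=f_A-\bar f_A,\qquad p_A=\tfrac14\min(e_A^2,L^2).$$
For matrices $A,B,B'$, define a function of $(x,y)$ by
$$\gamma_{A,B,B'}=-2\psi\big(y(\bar f_B-\bar f_A)\big)+(\bar f_B-\bar f_A)\Big(\bar f_{B'}+\frac{\bar f_A+\bar f_B}2\Big)+p_B-p_A.$$
It is antisymmetric in $(A,B)$, and $|\gamma_{A,B,B'}|\le8+L^2/4$.

Let $P_n$ and $\tilde P_n$ be the empirical measures of the clean and the observed sample. For a finitely supported probability measure $\rho$ on matrices, let $\mathbb E_\rho$ average over independent $B,B'\sim\rho$. Set
$$\Gamma(A,\rho)=\mathbb E_\rho\Big[\tilde P_n\gamma_{A,B,B'}+\frac{L^2d\,(r_B-r_A)}n\Big].$$
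The estimator is defined by choosing $\rho$ such that
$$\sup_A\Gamma(A,\rho)\le\frac1n,\qquad\text{and putting}\qquad\hat f=\mathbb E_\rho\bar f_B.\tag{7}$$

*Such a $\rho$ exists.* Uniformly in $\rho$, the quantity $\Gamma(A,\rho)$ is a Lipschitz function of $r_A$ and of the values of $\bar f_A$ and $p_A$ at the observed points. These form a bounded finite-dimensional vector. So there is a finite set $\mathcal N$ of matrices with
$$\sup_A\Gamma(A,\rho)\le\max_{A\in\mathcal N}\Gamma(A,\rho)+\frac1{2n}\quad\text{for all }\rho.$$
For $\rho$ supported on $\mathcal N$, antisymmetry gives $\sum_A\rho_A\Gamma(A,\rho)=0$. Following Nash, apply Brouwer's theorem to the map
$$\rho_A\mapsto\frac{\rho_A+\Gamma(A,\rho)_+}{1+\sum_{A'\in\mathcal N}\Gamma(A',\rho)_+}.$$
At a fixed point, $\Gamma(A,\rho)_+=\rho_A\sum_{A'}\Gamma(A',\rho)_+$. Multiplying by $\Gamma(A,\rho)$ and summing gives $\sum_{A\in\mathcal N}\Gamma(A,\rho)_+^2=0$. Thus (7) holds with slack $1/(2n)$.

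The slack allows rational weights and rational atoms of the same ranks. Taking the first such admissible $\rho$ in a fixed enumeration makes the choice measurable.

### Analysis

Fix a deterministic $A$ with $f_A\in L_2(\Pi)$. Write $u_B=\bar f_B-\bar f_A$ and
$$\phi_{B,B'}=-2\psi(yu_B)+u_B\big(2\bar f_A+u_{B'}+\tfrac14u_B\big).$$
Then
$$\gamma_{A,B,B'}=\phi_{B,B'}+\tfrac14u_B^2+p_B-p_A.\tag{8}$$

**Step 1: the population inequality.** We have $|\psi(s)-s|\le s^2/8$ and $\mathbb E[Y^2\mid X]\le1$. Hence
$$-2P\psi(Yu_B)\ge-2P(gu_B)-\tfrac14Pu_B^2,$$
and so $P\phi_{B,B'}\ge2P[(\bar f_A-g)u_B]+P(u_Bu_{B'})$. Since $\mathbb E_\rho u_B=\hat f-\bar f_A$, averaging gives
$$\|\hat f-g\|_\Pi^2-\|\bar f_A-g\|_\Pi^2\le\mathbb E_\rho P\phi_{B,B'}.\tag{9}$$

**Step 2: uniform deviation.** For fixed $(x,y)$, the value of $\phi_{B,B'}$ is a function of
$$w=(f_B-f_A,\ f_{B'}-f_A)\in\mathbb R^2.$$
This function vanishes at $0$ and is bounded by $8$ in absolute value. The partial derivatives of $u_B(2\bar f_A+u_{B'}+u_B/4)$ in $u_B$ and $u_{B'}$ are $\bar f_{B'}+(\bar f_A+\bar f_B)/2$ and $u_B$. Both lie in $[-2,2]$. Therefore $\phi_{B,B'}$ is $\zeta$-Lipschitz in $w$, where
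$$\zeta=2|y|+4,\qquad\mathbb E[\zeta^2\mid X]\le36.$$

Fix ranks $r,r'\ge0$, and write $B=UV^\top$ and $B'=U'V'^\top$ with $r$ and $r'$ columns in the factors. Then $w$ has degree at most two in $k=d(r+r')+1$ parameters, one of which is a dummy. Apply Proposition 4 with $F=\zeta w/L$ and $h=\phi/L$. Apply Lemma 2 with $q=|w|^2/L^2$. In both, use the confidence parameter $t+r+r'+3$. The failure probabilities over all $(r,r')$ sum to less than $e^{-t}/2$.

Put $\Delta=(2d(r_B+r_{B'})+t+4)/n$. On the resulting event, for all $B,B'$,
$$\begin{aligned}(P-P_n)\phi_{B,B'}&\le C_0L\Big[P\Big(\frac{\zeta^2|w|^2}{L^2}\wedge1\Big)+\Delta\Big]\\&\le C_0L\Big[36\,P\Big(\frac{|w|^2}{L^2}\wedge1\Big)+\Delta\Big]\\&\le C_1L\Big[P_n\Big(\frac{|w|^2}{L^2}\wedge1\Big)+\Delta\Big]=\frac{P_n(|w|^2\wedge L^2)+L^2\Delta}{24}.\end{aligned}$$
The second line uses Jensen's inequality conditionally on $X$. The third uses Lemma 2.

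Since $f_B-f_A=u_B+e_B-e_A$, we have pointwise
$$|w|^2\wedge L^2\le3\big(u_B^2+u_{B'}^2+4p_B+4p_{B'}+8p_A\big).$$
These bounds hold simultaneously for all $B,B'$, so we may average them over the data-dependent $\rho$:
$$\mathbb E_\rho(P-P_n)\phi_{B,B'}\le\mathbb E_\rho P_n\big(\tfrac14u_B^2+p_B+p_A\big)+\frac{L^2(4d\,\mathbb E_\rho r_B+t+4)}{24n}.\tag{10}$$

**Step 3: cancellation.** Combining (8), (9) and (10) gives
$$\|\hat f-g\|_\Pi^2-\|\bar f_A-g\|_\Pi^2\le\mathbb E_\rho P_n\gamma_{A,B,B'}+2P_np_A+\frac{L^2(4d\,\mathbb E_\rho r_B+t+4)}{24n}.$$
Because $\gamma$ is bounded, $|(P_n-\tilde P_n)\gamma_{A,B,B'}|\le Cn_0/n$. Thus (7) gives
$$\mathbb E_\rho P_n\gamma_{A,B,B'}\le\frac{1+Cn_0+L^2d\,(r_A-\mathbb E_\rho r_B)}n.$$
The total coefficient of $\mathbb E_\rho r_B$ is negative. As $t\ge1$, we obtain
$$\|\hat f-g\|_\Pi^2\le\|\bar f_A-g\|_\Pi^2+2P_np_A+C\,\frac{d\,r_A+t+n_0}n.\tag{11}$$

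**Step 4: the gain from clipping pays for the penalty.** The variable $W=4p_A(X)/L^2$ lies in $[0,1]$, so $\mathbb Ee^W\le e^{2\mathbb EW}$. By Chernoff's bound, $P_nW\le2PW+(t+1)/n$ with probability at least $1-e^{-t-1}$. On that event,
$$2P_np_A\le\|e_A\|_\Pi^2+\frac{L^2(t+1)}{2n}.$$
Since $|g|\le1$, we have $e_A(\bar f_A-g)\ge0$. Therefore
$$\|\bar f_A-g\|_\Pi^2+\|e_A\|_\Pi^2\le\|f_A-g\|_\Pi^2.$$
Substituting into (11) proves the bound for the fixed matrix $A$, with total failure probability at most $e^{-t}$. The infimum in (3) is deterministic and finite. Choose $A$ within $1/n$ of it and enlarge $C$. ∎

## 5. Proof of Theorem B

For each rank $r\ge1$, apply Lemma 1 to the map $(U,V)\mapsto(\langle UV^\top,X_i\rangle)_{i\le n}$, with $H$ the identity and confidence parameter $t+r+1$. By homogeneity and a union bound, with probability at least $1-e^{-t}$,
$$|\langle\xi,f_D\rangle_n|\le C_2\sigma\|f_D\|_n\sqrt{\frac{d\,r_D+t}n}\quad\text{for all matrices }D,\tag{12}$$
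where $C_2$ is an absolute constant.

We use Q-aggregation [DRZ]. Put $\omega=4C_2^2\sigma^2d/n$. Among finitely supported probability measures, choose $\rho$ within $\sigma^2/n$ of the infimum of
$$Q(\rho)=\tfrac12\|Y-\mathbb E_\rho f_B\|_n^2+\tfrac12\mathbb E_\rho\|Y-f_B\|_n^2+\omega\,\mathbb E_\rho r_B.$$
Set $\hat A=\mathbb E_\rho B$.

Fix $A$, and write $u_B=f_B-f_A$ and $u=\mathbb E_\rho u_B$. For $\rho_s=(1-s)\delta_A+s\rho$, expanding the squares gives
$$Q(\rho_s)=Q(\delta_A)+s\Lambda+\tfrac12s^2\|u\|_n^2,$$
where
$$\Lambda=2\langle f_A-Y,u\rangle_n+\tfrac12\mathbb E_\rho\|u_B\|_n^2+\omega(\mathbb E_\rho r_B-r_A).$$
The inequality $Q(\rho_1)\le Q(\rho_{1/2})+\sigma^2/n$ says that $\Lambda+\frac34\|u\|_n^2\le2\sigma^2/n$. Using $\|u\|_n^2\le\mathbb E_\rho\|u_B\|_n^2$, we get
$$\|f_{\hat A}-g\|_n^2-\|f_A-g\|_n^2\le\mathbb E_\rho\Big[2\langle\xi,u_B\rangle_n-\tfrac14\|u_B\|_n^2+\omega(r_A-r_B)\Big]+\frac{2\sigma^2}n.$$
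By (12),
$$2\langle\xi,u_B\rangle_n-\tfrac14\|u_B\|_n^2\le\omega(r_A+r_B)+4C_2^2\sigma^2t/n.$$
The terms in $r_B$ cancel, which proves the theorem. ∎

## 6. Proof of Theorem C

Again take $v=1$. In sparse samples, $\|\mathbf M\|_{\rm op}$ need not be $O(\nu\sqrt{d/n})$. Instead we show that, with probability at least $1-2e^{-d}$,
$$\mathbf M=\mathbf M_1+\mathbf M_2,\qquad\|\mathbf M_1\|_{\rm op}\le52\,\nu\sqrt{d/n},\qquad\sup_{A\in\mathbb A}|\langle\mathbf M_2,A\rangle|\le\frac{Cad}n.\tag{13}$$
We build this decomposition with a barrier potential, in the spirit of Batson, Spielman and Srivastava [BSS]. It is used only in the analysis.

### The potential

For a symmetric $d\times d$ matrix $S$, let
$$\Phi(S)=\min_{u>\lambda_{\max}(S)}\{u-\log\det(uI-S)\}-d+d\log d.$$
Then $\Phi(0)=0$. At the minimizer $u$, the matrix $G(S)=(uI-S)^{-1}$ is positive definite with trace one.

If $\operatorname{tr}S=0$, the arithmetic–geometric mean inequality gives $\det(uI-S)\le u^d$. Hence $\Phi(S)\ge u-d-d\log(u/d)\ge u/2-d\log2$, and so
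$$\lambda_{\max}(S)\le2\Phi(S)+2d.\tag{14}$$

For $G=G(S)$, define a Euclidean norm on symmetric matrices by
$$|Z|_G^2=(\operatorname{tr}GZ)^2+\|G^{1/2}ZG^{1/2}\|_F^2.$$
Suppose $|Z|_G\le1/2$. Keep the same $u$ and use $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. This gives
$$\Phi(S+Z)-\Phi(S)\le U:=\operatorname{tr}GZ+\|G^{1/2}ZG^{1/2}\|_F^2.$$
Here $|U|\le3/4$ and $U^2\le2|Z|_G^2$. Since $e^U\le1+U+U^2$ in this range,
$$e^{\Phi(S+Z)-\Phi(S)}\le1+\operatorname{tr}GZ+3|Z|_G^2.\tag{15}$$

Let $\mathcal H(X)=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$. For unit vectors $x=(x_1,x_2)$ and $y=(y_1,y_2)$, the variable
$$x^\top\mathcal H(X)y=\langle X,\ x_1y_2^\top+y_1x_2^\top\rangle$$
has $L_2$ norm at most $\nu(|x_1||y_2|+|y_1||x_2|)\le\nu$. Expanding in an eigenbasis of $G$ and using $\operatorname{tr}G=1$ gives
$$\mathbb E|\mathcal H(X)|_G^2\le2\nu^2.\tag{16}$$

### Proof of (13)

Put $\tau=\nu^{-1}\sqrt{d/n}$, and let $\mathbb E_{i-1}$ denote expectation given the first $i-1$ observations. Starting from $S_0=0$, define
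$$G_i=G(S_{i-1}),\qquad\chi_i=\mathbf 1\{\tau|Y_i|\,|\mathcal H(X_i)|_{G_i}\le\tfrac14\},$$
$$Z_i=\tau\,\mathcal H\big(\chi_iY_iX_i-\mathbb E_{i-1}[\chi_iY_iX_i]\big),\qquad S_i=S_{i-1}+Z_i.$$
Then $\mathbb E_{i-1}Z_i=0$ and $|Z_i|_{G_i}\le1/2$. The moment assumption implies $\mathbb E[Y^2\mid X]\le4$, so (16) gives $\mathbb E_{i-1}|Z_i|_{G_i}^2\le8d/n$.

Iterating (15) yields $\mathbb Ee^{\Phi(S_n)}\le e^{24d}$. By Markov's inequality and (14), $\lambda_{\max}(S_n)\le52d$ with probability at least $1-e^{-d}$. Define $\mathbf M_1$ by $S_n=\tau n\,\mathcal H(\mathbf M_1)$. Since $\lambda_{\max}(\mathcal H(\mathbf M_1))=\|\mathbf M_1\|_{\rm op}$, the bound on $\mathbf M_1$ follows.

Let $\mathbf M_2=\mathbf M-\mathbf M_1$ and $R_i=|Y_i|(1-\chi_i)$. Almost surely,
$$\sup_{A\in\mathbb A}|\langle\mathbf M_2,A\rangle|\le\frac an\sum_i(R_i+\mathbb E_{i-1}R_i).$$
We have $1-\chi_i\le16\tau^2Y_i^2|\mathcal H(X_i)|_{G_i}^2$ and $y^2e^{|y|/2}\le8e^{|y|}$. Together with (16), these give
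$$\mathbb E_{i-1}e^{R_i/2}-1\le\mathbb E_{i-1}\big[e^{|Y_i|/2}(1-\chi_i)\big]\le Cd/n.$$
Thus $\mathbb E_{i-1}R_i\le Cd/n$ and $\mathbb E\exp(\frac12\sum_iR_i)\le e^{Cd}$. Hence $\sum_iR_i\le Cd$ with probability at least $1-e^{-d}$. This proves (13).

### The oracle inequality

Up to an additive constant, the objective in (1) is
$$\mathcal L(A)=\|A-A_0\|_\Pi^2-2\langle\mathbf M,A\rangle+\lambda\|A\|_*.$$
Fix $A\in\mathbb A$ and put $D=\hat A^\lambda-A$. Since $\mathcal L-\|\cdot\|_\Pi^2$ is convex, minimality gives $\mathcal L(\hat A^\lambda)+\|D\|_\Pi^2\le\mathcal L(A)$. By (13) and trace duality,
$$\|\hat A^\lambda-A_0\|_\Pi^2+\|D\|_\Pi^2\le\|A-A_0\|_\Pi^2+\lambda\big(\|D\|_*+\|A\|_*-\|A+D\|_*\big)+\frac{Cad}n.$$

As in [OMFH], we use Mirsky's inequality $\|A+D\|_*\ge\sum_j|s_j(A)-s_j(D)|$ for the ordered singular values. It shows that the parenthesis is at most
$$2\sum_j\min\{s_j(A),s_j(D)\}\le2\min\{\|A\|_*,\ \sqrt{r_A}\,\|D\|_F\}.$$
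Finally, $2\lambda\sqrt{r_A}\|D\|_F\le\mu^2\lambda^2r_A+\|D\|_\Pi^2$. This proves the theorem. ∎

## 7. Proof of Theorem D and optimality of Theorem A

For the upper bound, clip the entries of the estimator in (4) to $[-a,a]$ and integrate over $t$. This is legitimate because the estimator does not depend on $t$.

For the lower bound we use Assouad's method, together with the unobserved-block idea of Candès and Tao [CT]. Assume $m_1\ge m_2$, so that $m_1\ge2$. Take
$$\Pi=\kappa^{-1}\,\mathrm{Uniform}+(1-\kappa^{-1})\,\delta_{E_{11}},\qquad x=\frac{\kappa m_1r}n.$$
Fix an integer $1\le\ell\le m_2/r$ and a number $0<b\le a$. Choose $r$ disjoint groups of $\ell$ columns. A *cell* is the intersection of a row with a group. Let $A_0$ equal $b$ or $-b$ on each cell, with independent uniform signs, and let it vanish elsewhere. Then $A_0\in\mathcal A(r,a)$.

At least $m_1r/2$ cells avoid the entry $(1,1)$. Each has sampling probability
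$$p=\frac{\ell}{\kappa m_1m_2}\le\frac12,\qquad\text{so that}\qquad np=\frac{r\ell}{m_2x}.$$
Fix one such cell and all the other signs. Let $Q_+$ and $Q_-$ be the two laws of the sample. Since $(y-b)^2+(y+b)^2\ge2b^2$, the average squared error of any estimator on this cell is at least $\ell b^2(1-\mathrm{TV}(Q_+,Q_-))$.

We have $1-\mathrm{TV}(Q_+,Q_-)\ge1/4$ in either of two cases.

1. If $np\le1$, the cell is unobserved with probability $(1-p)^n\ge4^{-np}\ge1/4$.
2. If $npb^2\le\sigma^2/4$, then $\mathrm{KL}(Q_+,Q_-)=2npb^2/\sigma^2\le1/2$, and Pinsker's inequality applies.

In either case, summing over cells shows that the normalized Bayes risk is at least $b^2r\ell/(8m_2)$.

If $n\le\kappa m_1m_2$, use case 1 with $b=a$ and $\ell=\lfloor(m_2/r)\min(1,x)\rfloor\ge1$. This gives the lower bound $a^2\min(1,x)/16$.

If $\sigma>0$, use case 2 with $\ell=\lfloor m_2/r\rfloor$ and $b^2=\min(a^2,\sigma^2x/4)$. This gives the lower bound $\min(a^2,\sigma^2x/4)/16$ for every $n$.

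The larger of these two bounds has order $\min\{a^2,(\sigma^2+a^2)x\}$. When $\sigma\ge a$, the second alone suffices. Since $m_1\asymp d$, Theorem D follows. ∎

**Optimality of (3).** Theorem D with $\kappa=1$ and $\sigma=a=v/\sqrt2$ shows that the term $v^2d\,r_A/n$ is necessary whenever it is at most $v^2$.

For the other two terms, take noiseless data with $A_0=\pm vE_{11}$ and a uniform sign. Sample $E_{11}$ with probability $p$, and one other fixed entry otherwise. If the observed data do not reveal the sign, the error is at least $v^2p$ with conditional probability at least $1/2$.

* Take $p=t/(2n)$ with $3\le t\le n$. The entry is missed with probability at least $2^{-t}$. So the error is at least $v^2t/(2n)$ with probability at least $2^{-t-1}>e^{-t}$.
* Take $p=n_0/(2n)$ with $1\le n_0\le n$. With probability at least $1/2$, the adversary can overwrite every observation of that entry. So the error is at least $v^2n_0/(2n)$ with probability at least $1/4$.
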